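\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\rk}{\operatorname{rk}}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calB{\mathcal{B}}
\def\calJ{\mathcal{J}}
\def\calU{\mathcal{U}}
\def\calX{\mathcal{X}}

\newcommand{\step}[1]{\vskip 3mm\noindent\textbf{#1}\par\nopagebreak\noindent}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Not}[theo]{Notation}

\title{Large spaces of bounded rank matrices: \\ the optimal bounds}
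\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n\geq p>r\geq 2$ be integers and $\K$ be any field. We prove that a linear space of $n$ by $p$ matrices of rank at most $r$ lies in a rank-$\overline{r}$ compression space as soon as its dimension exceeds $n(r-2)+3$, or $n(r-2)+5$ if $\#\K=2$. The only exception is a known space of $4$ by $4$ matrices over $\F_3$. The bound is optimal for all $n,p,r$ and all fields.

When $\#\K>r$, we also determine the greatest dimension of a primitive space with upper-rank $r$. It is $\binom{r+1}{2}$ if $r$ is even and $\binom{r-1}{2}+3$ if $r$ is odd. This proves a conjecture of de Seguins Pazzis.
\end{abstract}

\section{Introduction}

\subsection{The context}

Let $\K$ be a field. We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices over $\K$, and $\Mata_n(\K)$ for the space of alternating $n$ by $n$ matrices. All matrix spaces in this article are linear. Two subspaces $V$ and $W$ of $\Mat_{n,p}(\K)$ are \textbf{equivalent} if $V=PWQ$ for some invertible $P$ and $Q$. The \textbf{upper-rank} $\urk V$ is the greatest rank of an element of $V$, and $V$ is a \textbf{rank-$\overline{r}$} space if $\urk V\leq r$.

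The simplest reason for a space to have upper-rank at most $r$ is the following one. We call $V$ \textbf{$r$-decomposable} if there are a subspace $X\subset\K^p$ of codimension $t$ and a subspace $Y\subset \K^n$ of dimension $s$, with $s+t=r$, such that every element of $V$ maps $X$ into $Y$. The space of all the matrices that map $X$ into $Y$ is a rank-$\overline{r}$ \textbf{compression space}. Every rank-$\overline{1}$ space is $1$-decomposable. On the other hand, $\Mata_3(\K)$ has upper-rank $2$ and is not $2$-decomposable.

Assume that $n\geq p>r$. The theorem of Dieudonn\'e \cite{Dieudonne}, Flanders \cite{Flanders} and Meshulam \cite{Meshulam} says that a rank-$\overline{r}$ subspace of $\Mat_{n,p}(\K)$ has dimension at most $nr$, and that only compression spaces reach this value. One then asks which dimension is enough to force $r$-decomposability. Atkinson and Lloyd \cite{AtkLloyd} and Beasley \cite{Beasley} showed that $nr-(n-p+r)+1$ is enough when $\#\K>r$. De Seguins Pazzis extended this to all fields, and roughly doubled the range of dimensions when $\#\K>r$ \cite{dSPclass}. He later obtained the doubled range over all fields \cite{dSPrevisited}. To state his result, put
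$$\epsilon(\K):=\begin{cases} 0 & \text{if $\#\K>2$,}\\ 2 & \text{if $\#\K=2$,}\end{cases}$$
and denote by $\calU_4(\F_3)$ the $8$-dimensional space of all upper-triangular $4$ by $4$ matrices over $\F_3$ whose diagonal has the form $(x,y,x+y,x-y)$.

\begin{theo}[Second classification theorem of \cite{dSPrevisited}]\label{known}
Let $n\geq p\geq r$, and let $V$ be a rank-$\overline{r}$ subspace of $\Mat_{n,p}(\K)$ with
$$\dim V\geq n(r-2)+2(p-r)+2+\epsilon(\K).$$
Then $V$ is $r$-decomposable, unless $(n,p,r)=(4,4,3)$, $\#\K=3$ and $V$ is equivalent to $\calU_4(\F_3)$.
\end{theo}

This bound is optimal when $p=r+1$. At the other end of the range, Atkinson and Lloyd \cite[Theorem 2]{AtkLloydPrim} showed that the greatest dimension of a space that is not $r$-decomposable is $n(r-2)+3$, provided that the field is large and that $r$ is below a bound of order $\sqrt{p}$. To our knowledge, the optimal bound was not known between these two cases.

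The spaces that are not $r$-decomposable are built from primitive ones. If $H$ is a linear hyperplane of $\K^p$ and $D$ is a line (a $1$-dimensional linear subspace) of $\K^n$, we write $V|_H$ for the space of the restrictions to $H$ of the elements of $V$, and $V/D$ for the space of their compositions with the projection $\K^n\to\K^n/D$.

\begin{Def}[Atkinson and Lloyd \cite{AtkLloydPrim}]\label{defprim}
A subspace $V$ of $\Mat_{n,p}(\K)$ with upper-rank $r$ is \textbf{primitive} if:
\begin{enumerate}[(i)]
\item no non-zero vector is annihilated by all the elements of $V$;
\item no hyperplane of $\K^n$ includes the ranges of all the elements of $V$;
\item $\urk (V|_H)=r$ for every hyperplane $H$ of $\K^p$;
\item $\urk (V/D)=r$ for every line $D$ of $\K^n$.
\end{enumerate}
\end{Def}

If $r>0$, these conditions imply $r<\min(n,p)$. They are invariant under transposition.

\begin{Not}
Let $W$ be a space of matrices with at most $n-s$ rows and at most $p-t$ columns. We denote by $\calX_{s,t}(W)$ the subspace of $\Mat_{n,p}(\K)$ formed by the matrices
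$$\begin{bmatrix} [?]_{s\times t} & [?] & [?] \\ [?] & N & 0 \\ [?] & 0 & 0\end{bmatrix}\qquad\text{with $N\in W$,}$$
where the blocks $[?]$ are arbitrary. Its dimension is $sp+tn-st+\dim W$, and its upper-rank is at most $s+t+\urk W$.
\end{Not}

\begin{theo}[Atkinson and Lloyd \cite{AtkLloydPrim}]\label{ALtheo}
Let $V$ be a subspace of $\Mat_{n,p}(\K)$ with upper-rank $r<\#\K$. Then $V$ is equivalent to a subspace of some $\calX_{s,t}(W)$, where $W$ is primitive with upper-rank $r-s-t$ (possibly of size $0$ by $0$). Moreover, if $\#\K>2$, every primitive space with upper-rank $2$ is equivalent to $\Mata_3(\K)$.
\end{theo}

Primitive spaces have been classified in upper-rank $3$ by Atkinson \cite{AtkinsonPrim} (see also \cite{EisenbudHarris}), and Huang and Landsberg \cite{HuangLandsberg} have classified the basic ones in upper-rank $4$ over the complex numbers. For general $r$, the results of \cite{AtkLloydPrim,AtkinsonPrim} bound the \emph{number of rows and columns} of a primitive space by $\binom{r+1}{2}$. The last section of \cite{dSPrevisited} asks for the greatest possible \emph{dimension}. It conjectures that, for $n$ odd and $\#\K\geq n$, the answer for $n$ by $n$ matrices with upper-rank $n-1$ is $\binom{n}{2}$.

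\subsection{Main results}

Our first result gives the optimal bound in Theorem \ref{known}, for all sizes and all fields.

\begin{theo}[Decomposability theorem]\label{dectheo}
Let $n\geq p>r\geq 2$, and let $\K$ be any field. Let $V$ be a rank-$\overline{r}$ subspace of $\Mat_{n,p}(\K)$ with
$$\dim V\geq n(r-2)+4+\epsilon(\K).$$
Then $V$ is $r$-decomposable, unless $(n,p,r)=(4,4,3)$, $\#\K=3$ and $V$ is equivalent to $\calU_4(\F_3)$.

Moreover, $\Mat_{n,p}(\K)$ always includes a rank-$\overline{r}$ subspace of dimension $n(r-2)+3+\epsilon(\K)$ that is not $r$-decomposable.
\end{theo}

The bound is lower than that of Theorem \ref{known} by $2(p-r-1)$. In the omitted cases $r\leq 1$ and $r=p$, every rank-$\overline{r}$ space is $r$-decomposable.

Our second result shows that large primitive spaces are alternating.

\begin{theo}[Primitive space theorem]\label{primtheo}
Let $V$ be a primitive subspace of $\Mat_{n,p}(\K)$ with upper-rank $r\geq 2$. Assume that $\#\K>r$ and
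$$\dim V>\binom{r-1}{2}+3.$$
Then $r$ is even, $n=p=r+1$, and $V$ is equivalent to a subspace of $\Mata_{r+1}(\K)$.
\end{theo}

We shall see that the bound on $\dim V$ cannot be lowered for any $r\geq 3$, and that the statement fails when $\#\K=r$. The conjecture of \cite{dSPrevisited} is the case $n=p=r+1$, with $r$ even, of the next corollary.

\begin{cor}\label{maxcor}
Let $r\geq 2$ and $\#\K>r$. The greatest dimension of a primitive space of matrices over $\K$ with upper-rank $r$, of any size, is
$$\binom{r+1}{2}\quad\text{if $r$ is even,}\qquad \binom{r-1}{2}+3\quad\text{if $r$ is odd.}$$
In both cases it is attained by a space of $r+1$ by $r+1$ matrices. If $r$ is even, it is attained only by the spaces equivalent to $\Mata_{r+1}(\K)$.
\end{cor}

Over large fields, this also describes the spaces at and below the bound of Theorem \ref{dectheo}.

\begin{cor}\label{belowcor}
Let $n\geq p>r\geq 2$ and $\#\K>r$. Let $V$ be a subspace of $\Mat_{n,p}(\K)$ with upper-rank $r$ and $\dim V>n(r-3)+4$. Then:
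\begin{enumerate}[(a)]
\item either $V$ is $r$-decomposable;
\item or $V$ is equivalent to a subspace of $\calX_{s,t}(\Mata_3(\K))$, with $s+t=r-2$;
\item or $(n,p,r)=(5,5,4)$ and $V$ is equivalent to $\Mata_5(\K)$.
\end{enumerate}
If $V$ is not $r$-decomposable and $\dim V=n(r-2)+3$, then $V$ is equivalent to $\calX_{0,r-2}(\Mata_3(\K))$, or $n=p$ and $V$ is equivalent to $\calX_{r-2,0}(\Mata_3(\K))$.
\end{cor}

\subsection{Main method}

Theorem \ref{dectheo} is proved by reduction to the case $p=r+1$, for which we quote Theorem \ref{known}. As in \cite{dSPrevisited}, we erase a row, a column, or one of each. In that article, a decomposition of the smaller space has to be lifted to the original one, and this is where most of the work lies. We choose instead what to erase so that a counterexample remains a counterexample. Submodularity shows that this can be done when $p\geq r+2$, and no lifting is then needed.

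The proof of Theorem \ref{primtheo} does not use Theorem \ref{known}. Let $U$ be the variety swept out by the kernels of the matrices of rank $r$ in $V$, and let $c$ be its codimension. We compute $\dim V$ by evaluating the matrices at generic points $u_1,u_2,\dots$ of $U$, one after the other. Each evaluation accounts for at most $r-c$ dimensions. Once $c$ points have been used, $U$ fills the quotient of $\K^p$ by their span. From then on, a lemma of Flanders shows that the contributions decrease strictly.

When $c=0$, this count amounts to the bound of Atkinson and Lloyd for the space of evaluation maps $N\mapsto Nx$, and the last step of our proof is close to Atkinson's analysis of the alternating case \cite[Theorem B]{AtkinsonPrim}. The use of their theory on evaluation maps is due to de Seguins Pazzis \cite{dSPGerstenhaber}. What is new here is the treatment of an arbitrary kernel variety, and the finer count that gives the bound $\binom{r-1}{2}+3$.

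\subsection{Structure of the article}

Section \ref{basicsection} collects the elementary lemmas. Theorem \ref{dectheo} is proved in Section \ref{decsection}, and Theorem \ref{primtheo} in Section \ref{primsection}. Section \ref{examplesection} contains the extremal examples and the proofs of the two corollaries. We end with the questions that remain open.

\section{Basic results}\label{basicsection}

\subsection{Erasing a row or a column}

Let $V$ be a subspace of $\Mat_{n,p}(\K)$. For a subspace $X$ of $\K^p$, let $VX$ be the span of the vectors $Mx$ with $M\in V$ and $x\in X$. Set
$$f(X):=p-\dim X+\dim VX\qquad\text{and}\qquad \kappa(V):=\min_X f(X).$$
The number $\kappa(V)$ is the non-commutative rank of $V$ \cite{FortinReutenauer}, but we need only its definition. For $r\leq\min(n,p)$, the space $V$ is $r$-decomposable if and only if $\kappa(V)\leq r$. Taking orthogonal complements gives $\kappa(V^T)=\kappa(V)$. It is also clear that $\kappa(V/D)\geq\kappa(V)-1$ for every line $D$, and hence $\kappa(V|_H)\geq\kappa(V)-1$ for every hyperplane $H$.

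\begin{lemma}[Erasing lemma]\label{erasing}
Assume that $\kappa(V)>r$.
\begin{enumerate}[(a)]
\item If $p\geq r+2$ and $X_1$ is a non-zero subspace of $\K^p$, there is a hyperplane $H$ of $\K^p$ such that $X_1\not\subset H$ and $\kappa(V|_H)>r$.
\item If $n\geq r+2$ and $Y_1$ is a proper subspace of $\K^n$, there is a line $D$ of $\K^n$ such that $D\not\subset Y_1$ and $\kappa(V/D)>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (b) is the transpose of point (a). If $\kappa(V)\geq r+2$, any hyperplane that does not include $X_1$ will do. Assume that $\kappa(V)=r+1$.

Since $V(X+X')=VX+VX'$ and $V(X\cap X')\subset VX\cap VX'$, we have
$$f(X+X')+f(X\cap X')\leq f(X)+f(X').$$
The intersection of two minimizers of $f$ is therefore a minimizer, and there is a least minimizer $X_0$. It is non-zero because $f(\{0\})=p>r+1$.

A vector space is never the union of two proper subspaces. Hence some linear form vanishes identically neither on $X_0$ nor on $X_1$. Let $H$ be its kernel. No subspace of $H$ is a minimizer of $f$, so
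$$\kappa(V|_H)=\min_{X\subset H}f(X)-1\geq r+1.\qedhere$$
\end{proof}

\subsection{Rank $1$ matrices in a bounded rank space}

For a hyperplane $H$ of $\K^p$ and a line $D$ of $\K^n$, put
$$V_H:=\{N\in V:\; H\subset\Ker N\}\quad\text{and}\quad V^D:=\{N\in V:\;\im N\subset D\}.$$
These are the kernels of the natural maps $V\to V|_H$ and $V\to V/D$. The next two lemmas come from Section 2 of \cite{dSPrevisited}, where the second one appears within a proof. We include the short arguments, which hold over every field.

\begin{lemma}[Extraction lemma]\label{extraction}
If a rank-$\overline{r}$ space $V$ contains a rank $1$ matrix $N$ with kernel $H$ and range $D$, then $(V|_H)/D$ has upper-rank at most $r-1$.
\end{lemma}

\begin{proof}
We may assume that $N$ is the matrix unit $E_{1,1}$. Suppose that some $M\in V$ has a non-zero $r$ by $r$ minor that avoids the first row and the first column. Border it with that row and that column. The resulting minor of $M+tN$ is a non-constant affine function of $t$, so it is non-zero for $t=0$ or for $t=1$. This is impossible.
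\end{proof}

\begin{lemma}\label{orthogonality}
Let $M_0\in V$ have rank $\rho=\urk V$. If $\Ker M_0\not\subset H$ and $D\not\subset\im M_0$, then $\dim V_H+\dim V^D\leq\rho$.
\end{lemma}

\begin{proof}
Choose $x\in\Ker M_0$ outside $H$, a linear form $h$ with kernel $H$ such that $h(x)=1$, and a vector $z$ that spans $D$. Viewing linear forms as rows, we have $V_H=\{yh: y\in Y\}$ and $V^D=\{zg: g\in G\}$ for a subspace $Y$ of $\K^n$ and a space $G$ of linear forms.

Let $y\in Y$ and $M:=M_0+yh$. The range of $M$ includes $M_0H=\im M_0$ and contains $y$. By maximality of $\rho$, we get $\im M=\im M_0$, so $y=M_0w$ for some $w\in H$. Then $w-x\in\Ker M$. Every $g\in G$ vanishes on $\Ker M$, since otherwise the range of $M+zg$ would be $\im M_0\oplus D$.

Taking $y=0$ shows that $G$ vanishes on $\Ker M_0$, and in particular at $x$. Hence $G$ vanishes at $w$ as well. Thus $G$ vanishes on $M_0^{-1}(Y)$, which has dimension $p-\rho+\dim Y$. It follows that $\dim G\leq\rho-\dim Y$.
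\end{proof}

\subsection{Flanders's lemma}

We state the basic lemma of \cite{Flanders} for a bilinear map, because we shall apply it in both variables.

\begin{lemma}\label{flanders}
Let $b:X\times Y\to Z$ be a bilinear map between finite-dimensional spaces over an infinite field. Let $x_0\in X$ be such that $\dim b(x_0,Y)$ is maximal. If $b(x_0,y)=0$, then $b(X,y)\subset b(x_0,Y)$.
\end{lemma}

\begin{proof}
Let $b(x_0,y_1),\dots,b(x_0,y_k)$ be a basis of $b(x_0,Y)$, and suppose that $b(x,y)\notin b(x_0,Y)$. The vectors $b(x_0+tx,y_1),\dots,b(x_0+tx,y_k),b(x,y)$ are independent for $t=0$, and hence for some $t\neq 0$. As $b(x_0+tx,y)=t\,b(x,y)$, we get $\dim b(x_0+tx,Y)>k$, a contradiction.
\end{proof}

\subsection{Primitivity and extension of scalars}

Let $V$ have upper-rank $r$, and let $V^\circ$ be the set of its elements of rank $r$. The restriction of $M\in V$ to a hyperplane $H$ has rank $r$ exactly when $M\in V^\circ$ and $\Ker M\not\subset H$. Hence conditions (iii) and (iv) of Definition \ref{defprim} are equivalent, respectively, to
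\begin{equation}\label{primeq}
\sum_{M\in V^\circ}\Ker M=\K^p\qquad\text{and}\qquad\bigcap_{M\in V^\circ}\im M=\{0\}.
\end{equation}

Let $\overline{\K}$ be an algebraic closure of $\K$, and let $\overline{V}$ be the span of $V$ over $\overline{\K}$. Recall that a non-zero homogeneous polynomial over $\K$ of degree at most $\#\K$ does not vanish at every point of $\K^m$.

\begin{lemma}\label{scalars}
If $V$ has upper-rank $r<\#\K$, then $\overline{V}$ has upper-rank $r$, and it is primitive if and only if $V$ is primitive.
\end{lemma}

\begin{proof}
The first point follows from the above fact, applied to the minors of order $r+1$. Conditions (i) and (ii) say that certain linear systems over $\K$ have no non-zero solution, so they are not affected by the extension. If $V$ satisfies \eqref{primeq}, then so does $\overline{V}$. Conversely, if $\overline{V}$ satisfies (iii) and (iv), the first point applied to $V|_H$ and $V/D$ shows that $V$ does too.
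\end{proof}

\section{Proof of the decomposability theorem}\label{decsection}

\subsection{The induction}

Write $\epsilon:=\epsilon(\K)$. We prove the following statement by induction on $n+p$, for all $r$ at once and without assuming that $n\geq p$.

\begin{quote}
Let $2\leq r<\min(n,p)$, and let $V$ be a rank-$\overline{r}$ subspace of $\Mat_{n,p}(\K)$ with $\kappa(V)>r$. If $V$ is not equivalent to $\calU_4(\F_3)$ with $r=3$, then $\dim V\leq\max(n,p)\,(r-2)+3+\epsilon$.
\end{quote}

The exceptional space is equivalent to its transpose \cite[Section 5.2]{dSPrevisited}, so we may assume that $n\geq p$. If $p=r+1$, the statement is Theorem \ref{known}. Assume now that $n\geq p\geq r+2$.

Choose $M_0\in V$ of maximal rank. By Lemma \ref{erasing}, there are a hyperplane $H$ and a line $D$ such that
$$\Ker M_0\not\subset H,\quad D\not\subset\im M_0,\quad \kappa(V|_H)>r\quad\text{and}\quad\kappa(V/D)>r.$$
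We shall apply the induction hypothesis to one of the triples $(n,p-1,r)$, $(n-1,p,r)$ and $(n-1,p-1,r-1)$. None of them is $(4,4,3)$, because $n\geq p\geq r+2$. The exceptional space therefore never occurs.

\step{Case 1: $V_H=\{0\}$ or $V^D=\{0\}$.}
Then $V|_H$ or $V/D$ has the same dimension as $V$. The induction hypothesis applied to that space gives $\dim V\leq n(r-2)+3+\epsilon$.

\step{Case 2: $V_H\neq\{0\}$ and $V^D\neq\{0\}$.}
By Lemma \ref{orthogonality}, one of these two spaces has dimension at most $\lfloor r/2\rfloor$. Let $N$ be a non-zero element of that space, and put
$$W:=(V|_{\Ker N})/\im N.$$
This is a space of $n-1$ by $p-1$ matrices, and $\urk W\leq r-1$ by Lemma \ref{extraction}. It is obtained from $V|_H$ by erasing a row, or from $V/D$ by erasing a column. Hence $\kappa(W)>r-1$ and
$$\dim V\leq\lfloor r/2\rfloor+(n-1)+\dim W.$$
Rank-$\overline{1}$ spaces are $1$-decomposable, so $r\geq 3$. Then $\lfloor r/2\rfloor\leq r-2$, and the induction hypothesis applies to $W$. We obtain
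$$\dim V\leq(r-2)+(n-1)+(n-1)(r-3)+3+\epsilon=n(r-2)+3+\epsilon.$$
This completes the induction.

\subsection{Optimality}

The examples are known ones (see \cite{AtkLloydPrim,Meshulam,dSPrevisited}). If $\#\K>2$, let $W:=\Mata_3(\K)$. If $\#\K=2$, let $W$ be Meshulam's space $\calJ_3(\F_2)$ of upper-triangular $3$ by $3$ matrices with trace zero. In both cases $\urk W=2$ and $\dim W=3+\epsilon$.

We have $\dim WX'\geq\dim X'$ for every subspace $X'$ of $\K^3$. For $\Mata_3(\K)$, this holds because $Wx=x^\perp$ for all $x\neq 0$. For $\calJ_3(\F_2)$, it holds because the span of $W$ over $\F_4$ contains an invertible diagonal matrix.

The space $V:=\calX_{0,r-2}(W)$ has upper-rank at most $r$ and dimension $n(r-2)+3+\epsilon$. Let $X$ be a subspace of $\K^p$. If some vector of $X$ has a non-zero entry among the first $r-2$ ones, then $VX=\K^n$ and $f(X)\geq n>r$. Otherwise, let $X'$ be the projection of $X$ onto the next three coordinates. Then $\dim X\leq\dim X'+p-r-1$ and $\dim VX=\dim WX'\geq\dim X'$, so again $f(X)>r$. Thus $V$ is not $r$-decomposable, and Theorem \ref{dectheo} is proved.

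\section{Proof of the primitive space theorem}\label{primsection}

Until Section \ref{descent}, the field $\K$ is algebraically closed and $V$ is a primitive subspace of $\Mat_{n,p}(\K)$ with upper-rank $r\geq 2$. We put $\binom{m}{2}:=m(m-1)/2$ for every integer $m$; this is never negative.

A property holds for a \textbf{generic} point of an irreducible variety if it holds on a dense open subset. All the properties that we consider define constructible sets. By Chevalley's theorem, such a property holds for a generic pair $(a,b)$ if and only if, for generic $a$, it holds for generic $b$. We may therefore choose the entries of a generic tuple one after the other, in any order.

\subsection{The kernel variety}

The set
$$Z:=\{(M,u)\in V^\circ\times\K^p:\; Mu=0\}$$
is a vector bundle of rank $p-r$ over the dense open subset $V^\circ$ of $V$. It is thus irreducible, of dimension $\dim V+p-r$. Let $U$ be the closure of its projection to $\K^p$. This is an irreducible cone. Let $d$ be the dimension of $Vu:=\{Nu:N\in V\}$ for generic $u\in U$, and put
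$$c:=r-d.$$
We write $V[u_1,\dots,u_i]$ for the space of all $N\in V$ such that $Nu_1=\dots=Nu_i=0$.

\begin{lemma}\label{kernelvariety}
\begin{enumerate}[(a)]
\item Given a proper subspace of $\K^p$, a generic $u\in U$ lies outside it.
\item For generic $u\in U$, the space $V[u]$ contains a matrix of rank $r$. Moreover, $c\geq 0$.
\item Given a non-zero subspace $Y$ of $\K^n$, we have $Y\not\subset Vu$ for generic $u\in U$.
\item $\dim U=p-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{primeq}, the irreducible variety $U$ spans $\K^p$. This gives (a).

The projection of $Z$ contains a dense open subset of $U$. Besides, Lemma \ref{flanders} shows that $Vu\subset\im M$ for all $(M,u)\in Z$. This gives (b).

By \eqref{primeq} again, the pairs $(M,u)\in Z$ such that $Y\not\subset\im M$ form a non-empty open subset of $Z$. Its projection contains a dense open subset of $U$, and (c) follows.

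Finally, the fibre of $Z$ over a generic $u\in U$ is a non-empty open subset of $V[u]$, so it has dimension $\dim V-d$. Hence $\dim U=p-r+d$.
\end{proof}

It follows from (c) that, for generic $(u_1,\dots,u_k)\in U^k$,
\begin{equation}\label{intersection}
\dim(Vu_1\cap\dots\cap Vu_k)\leq\max(d-k+1,0).
\end{equation}

\begin{lemma}\label{filling}
Let $j\geq c$. For generic $(u_1,\dots,u_j)\in U^j$, the set $U+\Vect(u_1,\dots,u_j)$ is dense in $\K^p$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible closed cone in $\K^p$, different from $\K^p$. The vectors $x$ such that $C+\K x\subset C$ form a linear subspace, which is included in $C$ and hence is proper. A generic $u\in U$ lies outside it. The closure of $C+\K u$ is then an irreducible cone that strictly includes $C$, so it has greater dimension. It remains to start from $C=U$, which has codimension $c$, and to iterate.
\end{proof}

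\subsection{Successive evaluations}

Given points $u_1,u_2,\dots$ of $U$, we set $V_0:=V$ and $V_i:=V[u_1,\dots,u_i]$. Let $e_i$ be the generic value of
$$\dim V_{i-1}u_i=\dim V_{i-1}-\dim V_i.$$
Then $e_1=d$. We have $e_{i+1}\leq e_i$, because $V_iu_{i+1}\subset V_{i-1}u_{i+1}$. Since $p$ generic points of $U$ form a basis of $\K^p$,
$$\dim V=\sum_{i\geq 1}e_i.$$

\begin{lemma}[Range lemma]\label{range}
Let $i\geq c+1$. For generic $(u_1,\dots,u_i)\in U^i$, every $N\in V_i$ satisfies
$$\im N\subset V_{i-1}u_i\qquad\text{and}\qquad \im N\subset Vu_1\cap\dots\cap Vu_i.$$
\end{lemma}

\begin{proof}
Fix generic $u_1,\dots,u_{i-1}$, and let $F$ be their span. The vectors $x\in\K^p$ for which $\dim V_{i-1}x$ is maximal form a dense open set $\Omega$. This set is invariant under translation by $F$, since $V_{i-1}$ annihilates $F$. By Lemma \ref{filling} it meets $U+F$, and hence it meets $U$. A generic $u_i\in U$ therefore belongs to $\Omega$.

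Lemma \ref{flanders}, applied to the map $(x,N)\in\K^p\times V_{i-1}\mapsto Nx$, now gives the first inclusion. In particular $\im N\subset Vu_i$. The space $V_i$ does not depend on the order of $u_1,\dots,u_i$, which gives the second inclusion.
\end{proof}

\begin{prop}\label{count}
For all $i\geq c+1$, we have
$$e_{i+1}\leq\max(e_i-1,0)\qquad\text{and}\qquad e_{i+1}\leq\max(d-i,0).$$
Consequently,
$$\dim V\leq\binom{r+1}{2}-cd.$$
\end{prop}

\begin{proof}
By the range lemma, $V_iu_{i+1}$ is included in $V_{i-1}u_i\cap Vu_{i+1}$ and in $Vu_1\cap\dots\cap Vu_{i+1}$. The first two inequalities then follow from Lemma \ref{kernelvariety}(c) and from \eqref{intersection}. Each of $e_1,\dots,e_{c+1}$ is at most $d$, so
$$\dim V\leq(c+1)d+\sum_{i\geq c+1}\max(d-i,0)\leq(c+1)d+\binom{d-c}{2}.$$
As $r=c+d$, the right-hand side equals $\binom{r+1}{2}-cd$.
\end{proof}

This already proves the upper bound in the conjecture. To go further, we need a version of a classical fact on subspaces that meet pairwise in codimension $1$.

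\begin{lemma}\label{pencil}
Let $W$ be a subspace of $V$, and let $k$ be the dimension of $Wu$ for generic $u\in U$. Assume that $k\geq 2$ and that $\dim(Wu\cap Wu')\geq k-1$ for generic $(u,u')\in U^2$. Then a single $(k+1)$-dimensional subspace of $\K^n$ includes the ranges of all the elements of $W$.
\end{lemma}

\begin{proof}
Let $(u,u',u'')\in U^3$ be generic. By Lemma \ref{kernelvariety}(c), the spaces $Wu$, $Wu'$ and $Wu''$ are distinct, so they meet pairwise in dimension exactly $k-1\geq 1$. By the same lemma, $Wu''$ does not include $Wu\cap Wu'$. Hence $Wu''\cap Wu$ and $Wu''\cap Wu'$ are distinct hyperplanes of $Wu''$, and
$$Wu''\subset Wu+Wu'.$$
The space on the right has dimension $k+1$. Once $u$ and $u'$ are fixed, the inclusion holds for all $u''$ in a dense subset of $U$, and such a subset spans $\K^p$.
\end{proof}

\subsection{The case of an algebraically closed field}\label{closedcase}

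From now on we assume that $\dim V>\beta$, where
$$\beta:=\binom{r-1}{2}+3=\binom{r+1}{2}-2(r-2)=2r-2+\binom{r-3}{2}.$$
Proposition \ref{count} shows that $r\geq 3$.

\step{Step 1: $c\leq 1$.}
If $d\leq 1$, then Proposition \ref{count} gives $e_i=0$ for $i\geq c+2$, so $\dim V\leq(c+1)d\leq r\leq\beta$. Hence $d\geq 2$. If also $c\geq 2$, then $cd\geq 2(r-2)$, and Proposition \ref{count} gives $\dim V\leq\beta$. Hence $c\leq 1$.

\step{Step 2: If $e_1+e_2\leq 2r-2$, then $e_3\geq\max(r-3,1)$.}
Since $c\leq 1$, the sequence $e_2,e_3,\dots$ decreases strictly until it reaches $0$. Thus $\dim V\leq 2r-2+\binom{e_3+1}{2}$. This yields $\binom{e_3+1}{2}>\binom{r-3}{2}$, and the claim follows.

\step{Step 3: $c=0$.}
Suppose that $c=1$. Then $e_2\leq e_1=d=r-1$, so Step 2 applies. For generic $u_1,u_2,u_3$, the range lemma gives
$$\dim(Vu_1\cap Vu_2\cap Vu_3)\geq e_3\geq\max(r-3,1).$$
By Lemma \ref{kernelvariety}(c), we deduce that $\dim(Vu_1\cap Vu_2)\geq r-2=d-1$. Lemma \ref{pencil}, applied to $V$, shows that all the ranges lie in a single space of dimension $d+1=r$. As $r<n$, this contradicts the primitivity of $V$.

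\step{Step 4: $e_2=r-1$.}
Now $e_1=r$, and $e_2\leq r-1$ by Proposition \ref{count}. Suppose that $e_2\leq r-2$. Then $e_3\geq\max(r-3,1)$ by Step 2, whereas $e_3\leq e_2-1$. Hence $e_2=r-2\geq 2$ and $e_3=e_2-1$.

Fix a generic $u_1$ and put $W:=V[u_1]$. For generic $u_2,u_3$, the space $Wu_2$ has dimension $e_2$, and the range lemma gives $V_2u_3\subset Wu_2\cap Wu_3$. Lemma \ref{pencil} therefore applies to $W$ with $k=r-2$. It shows that every element of $W$ has rank at most $r-1$, which contradicts Lemma \ref{kernelvariety}(b).

\step{Step 5: $n=p=r+1$.}
The range lemma gives $\dim(Vu_1\cap Vu_2)\geq e_2=r-1$ for generic $u_1,u_2$. By Lemma \ref{pencil}, all the ranges lie in a single space of dimension $r+1$. Since $V$ is primitive, $n=r+1$. The space $V^T$ satisfies the same assumptions as $V$, so $p=r+1$.

\vskip 3mm
We now have $U=\K^n$, and $Vu$ is a hyperplane of $\K^n$ for generic $u$. For such $u$, choose a non-zero vector $v(u)$ with $Vu=v(u)^\perp$, orthogonality being taken for the form $(x,y)\mapsto x^Ty$. The range lemma with $i=1$ reads
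\begin{equation}\label{leftkernel}
\forall N\in V,\quad Nu=0\;\Longrightarrow\; v(u)^TN=0.
\end{equation}

\step{Step 6: For generic $u$, there is a linear map $L_u:\K^n\to\K^n/\K v(u)$ such that $L_u(u)=0$ and, for generic $u'$, the class of $v(u')$ is a non-zero multiple of $L_u(u')\neq 0$.}
Write $v:=v(u)$ and $v':=v(u')$. The spaces $V[u]$ and $V[u']$ have codimension $r$ in $V$, and their intersection has codimension $e_1+e_2=2r-1$. Their sum is thus a hyperplane of $V$.

By \eqref{leftkernel}, the linear forms $N\mapsto v'^TNu$ and $N\mapsto v^TNu'$ both vanish on that hyperplane. They are non-zero because $Vu\neq Vu'$. Hence there is a non-zero scalar $\theta$, depending on $u$ and $u'$, such that
\begin{equation}\label{proportional}
\forall N\in V,\quad v'^TNu=\theta\, v^TNu'.
\end{equation}

Identify $\K^n/\K v$ with the dual space of $Vu=v^\perp$. For $x\in\K^n$, let $L_u(x)$ be the linear form $Nu\mapsto v^TNx$ on $Vu$. It is well defined by \eqref{leftkernel}, it depends linearly on $x$, and $L_u(u)=0$. Identity \eqref{proportional} says that the class of $v'$ is $\theta L_u(u')$. This class is non-zero because $Vu\neq Vu'$.

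\step{Step 7: There exists $\Phi\in\GL_n(\K)$ such that $\Phi^TV\subset\Mata_n(\K)$.}
Fix a generic tuple $(u_1,\dots,u_n)$ and put $v_a:=v(u_a)$. The $u_a$ form a basis of $\K^n$. So do the $v_a$, because $Vu_1\cap\dots\cap Vu_n=\{0\}$ by \eqref{intersection}. Step 6 provides non-zero scalars $\mu_{j,a}$, for $a\neq j$, such that $L_{u_j}(u_a)$ is the class of $\mu_{j,a}v_a$ modulo $v_j$.

Let $u=\sum_a\xi_au_a$ be generic, so that no $\xi_a$ is zero, and write $v(u)=\sum_a\eta_av_a$. Step 6, applied to the pair $(u_j,u)$, gives a non-zero scalar $\theta_j$ such that
$$\eta_a=\theta_j\,\mu_{j,a}\,\xi_a\qquad\text{for all $a\neq j$.}$$
For each $a\neq 1$, fix an index $j\notin\{1,a\}$ and put $\lambda_a:=\mu_{j,a}/\mu_{j,1}$. Put also $\lambda_1:=1$. These non-zero scalars do not depend on $u$, and
$$\frac{\eta_a}{\eta_1}=\lambda_a\,\frac{\xi_a}{\xi_1}\qquad\text{for all $a$.}$$

Define $\Phi\in\GL_n(\K)$ by $\Phi u_a=\lambda_av_a$. Then $\Phi u$ is collinear with $v(u)$ for generic $u$. For every $N\in V$, we thus have $u^T\Phi^TNu=0$ for generic $u$, and hence for all $u$. This means that $\Phi^TN$ is alternating.

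\vskip 3mm
Alternating matrices have even rank, so $r$ is even. Theorem \ref{primtheo} is now proved for algebraically closed fields.

\subsection{Back to an arbitrary field with more than $r$ elements}\label{descent}

Let $V$ satisfy the assumptions of Theorem \ref{primtheo}. By Lemma \ref{scalars}, Section \ref{closedcase} applies to $\overline{V}$. Hence $r$ is even and $n=p=r+1$.

The matrices $\Phi$ such that $\Phi^TN$ is alternating for all $N\in V$ are the solutions of a linear system over $\K$. By Step 7, this system has an invertible solution over $\overline{\K}$. The determinant is therefore a non-zero homogeneous polynomial on the space of solutions, and its degree is $r+1\leq\#\K$. It follows that there is an invertible solution over $\K$. This completes the proof of Theorem \ref{primtheo}.

\section{Extremal spaces}\label{examplesection}

\subsection{Even upper-rank}

Let $m\geq 3$ be odd. Each vector of the standard basis of $\K^m$ spans the kernel of a matrix of $\Mata_m(\K)$ whose range is spanned by the other basis vectors. By \eqref{primeq}, the space $\Mata_m(\K)$ is primitive with upper-rank $m-1$.

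Now let $r\geq 4$ be even. The block-diagonal space $\Mata_3(\K)\oplus\Mata_{r-1}(\K)$ is primitive for the same reason. It has upper-rank $r$ and dimension $\binom{r-1}{2}+3$, and its matrices have $r+2$ rows. So the bound in Theorem \ref{primtheo} cannot be lowered.

\subsection{Odd upper-rank}

Let $r\geq 3$ be odd, and let $f_1,f_2$ be the first two vectors of the standard basis of $\K^{r-1}$. Let $\calB_r(\K)$ be the space of all $r+1$ by $r+1$ matrices of the form
$$M=\begin{bmatrix} S & yf_1+zf_2 & 0\\ xf_1^T & 0 & z\\ xf_2^T & 0 & -y\end{bmatrix}\qquad\text{with $S\in\Mata_{r-1}(\K)$ and $(x,y,z)\in\K^3$.}$$
For $r=3$, this is one of the projections of the space of maps $w\mapsto a\wedge w$ on $\K^4$ that occur in Atkinson's classification \cite{AtkinsonPrim}.

\begin{prop}\label{oddexample}
If $\#\K>r$, then $\calB_r(\K)$ is primitive, with upper-rank $r$ and dimension $\binom{r-1}{2}+3$.
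\end{prop}

\begin{proof}
The dimension is clear. Assume that $S$ is invertible and that $(y,z)\neq(0,0)$. The first $r-1$ columns of $M$ and its last column are then independent, so $\rk M\geq r$. Put $g:=S^{-1}(yf_1+zf_2)$, and let $\sigma$ be the $(1,2)$ entry of $S^{-1}$. As $S^{-1}$ is alternating, the first two entries of $g$ are $\sigma z$ and $-\sigma y$. A direct computation gives
$$M\begin{bmatrix}-g\\ 1\\ x\sigma\end{bmatrix}=0\qquad\text{and}\qquad M^T\begin{bmatrix}xg\\ y\\ z\end{bmatrix}=0.$$
Thus $\rk M=r$. Such matrices are dense in $\calB_r(\overline{\K})$, and some of them have entries in $\K$. The upper-rank is therefore $r$ over both fields. By Lemma \ref{scalars}, we may now assume that $\K$ is algebraically closed.

With $(y,z)=(1,0)$, the vector $g$ is the first column of an arbitrary invertible alternating matrix, so it is an arbitrary non-zero vector with first entry zero. Likewise, with $(y,z)=(0,1)$, it is an arbitrary non-zero vector with second entry zero. Hence the vectors $g$ span $\K^{r-1}$.

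Varying $x$ when $\sigma\neq 0$, and then rescaling $(y,z)$, we see that the kernels of these matrices $M$ span $\K^{r+1}$. Taking $x=0$ and then $x=1$, we see that the same holds for the kernels of their transposes. This is \eqref{primeq}. Conditions (i) and (ii) also hold, since in each family the kernels are lines that are not all equal.
\end{proof}

\subsection{The cardinality assumption}

Let $\K$ be finite with $r$ elements, and let $\ell_1,\dots,\ell_{r+1}$ be pairwise non-proportional linear forms on $\K^2$. Consider the upper-triangular $r+1$ by $r+1$ matrices whose diagonal is $(\ell_1(w),\dots,\ell_{r+1}(w))$ for some $w\in\K^2$. For $r=2$ and $r=3$, this gives the spaces $\calJ_3(\F_2)$ and $\calU_4(\F_3)$, up to equivalence.

Each $w$ is annihilated by one of the $\ell_i$, so all these matrices are singular. For each $i$, the space contains a diagonal matrix whose only zero diagonal entry is the $i$-th one. It is therefore primitive with upper-rank $r$. Its dimension is $\binom{r+1}{2}+2$. Hence Theorem \ref{primtheo} and Corollary \ref{maxcor} both fail when $\#\K=r$.

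\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{maxcor}]
For odd $r$, combine Theorem \ref{primtheo} with Proposition \ref{oddexample}. For even $r\geq 4$, we have $\binom{r-1}{2}+3<\binom{r+1}{2}$, so the result follows from Theorem \ref{primtheo} and the primitivity of $\Mata_{r+1}(\K)$. The case $r=2$ is part of Theorem \ref{ALtheo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{belowcor}]
By Theorem \ref{ALtheo}, we may assume that $V\subset\calX_{s,t}(W)$, where $W$ is primitive with upper-rank $\rho:=r-s-t$. If $\rho=0$, we are in case (a). No primitive space has upper-rank $1$. If $\rho=2$, we are in case (b).

Assume that $\rho\geq 3$. Since $\dim V\leq n(r-\rho)+\dim W$ and $n\geq\rho+1$, we have
$$\dim W>n(\rho-3)+4\geq(\rho+1)(\rho-3)+4.$$
Corollary \ref{maxcor} rules out $\rho=3$. It also rules out $\rho\geq 5$, because the right-hand side then exceeds $\binom{\rho+1}{2}$. So $\rho=4$ and $10\geq\dim W\geq n+5$. This forces $(n,p,r)=(5,5,4)$ and $s=t=0$. Then $W$ is equivalent to $\Mata_5(\K)$, and $V=W$ because $\dim V>9$.

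For the last statement, note that $\dim\Mata_5(\K)=10<13$ and that, when $s+t=r-2$,
$$\dim\calX_{s,t}(\Mata_3(\K))=n(r-2)+3-s(n-p+t).\qedhere$$
\end{proof}

\section{Conclusion, and remaining questions}

For linear spaces, Theorem \ref{dectheo} gives the exact dimension beyond which bounded rank implies decomposability. Corollary \ref{maxcor} gives the greatest dimension of a primitive space for each upper-rank $r$, and in particular for square matrices of corank $1$. Three related questions are not settled here.

First, the question in \cite{dSPrevisited} is asked for each size $(n,p)$. When $\max(n,p)>r+1$, Theorem \ref{primtheo} gives the upper bound $\binom{r-1}{2}+3$. This is attained for $n=p=r+2$ when $r\geq 4$ is even, but we do not know the exact value for a general size.

Second, we do not know the greatest dimension of a primitive space when $\#\K\leq r$. Our proof depends on the irreducibility of the kernel variety, and the triangular examples above show that the answer is different.

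Third, one may ask for the analogue of Theorem \ref{dectheo} for affine spaces over small fields. The main missing ingredient is the case $p=r+1$.

\begin{thebibliography}{99}

\bibitem{AtkinsonPrim}
M.D. Atkinson, Primitive spaces of matrices of bounded rank II. \emph{J. Austral. Math. Soc. (Ser. A)} \textbf{34} (1983), 306--315.

\bibitem{AtkLloyd}
M.D. Atkinson, S. Lloyd, Large spaces of matrices of bounded rank. \emph{Quart. J. Math. Oxford (2)} \textbf{31} (1980), 253--262.

\bibitem{AtkLloydPrim}
M.D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank. \emph{J. Austral. Math. Soc. (Ser. A)} \textbf{30} (1981), 473--482.

\bibitem{Beasley}
L.B. Beasley, Null spaces of spaces of matrices of bounded rank. In \emph{Current Trends in Matrix Theory}, Elsevier, 1987, 45--50.

\bibitem{Dieudonne}
J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables. \emph{Arch. Math.} \textbf{1} (1949), 282--287.

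\bibitem{EisenbudHarris}
D. Eisenbud, J. Harris, Vector spaces of matrices of low rank. \emph{Adv. Math.} \textbf{70} (1988), 135--155.

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{FortinReutenauer}
M. Fortin, C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'em. Lothar. Combin.} \textbf{52} (2004), Article B52f.

\bibitem{HuangLandsberg}
H. Huang, J.M. Landsberg, On linear spaces of matrices of bounded rank. arXiv:2306.14428.

\bibitem{Meshulam}
R. Meshulam, On the maximal rank in a subspace of matrices. \emph{Quart. J. Math. Oxford (2)} \textbf{36} (1985), 225--229.

\bibitem{dSPGerstenhaber}
C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem. \emph{Quart. J. Math.} \textbf{65} (2014). arXiv:1211.5118.

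\bibitem{dSPclass}
C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank. \emph{Israel J. Math.} \textbf{208} (2015). arXiv:1004.0298.

\bibitem{dSPrevisited}
C. de Seguins Pazzis, Large spaces of bounded rank matrices revisited. \emph{Linear Algebra Appl.} \textbf{504} (2016), 124--189. arXiv:1507.05375.

\end{thebibliography}

\end{document}
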